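\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{quest}[equation]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{N}

\title{How Fast Must the Other Side Grow?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costin, Dunne, Gruen and Gukov conjectured that every false theta function has a unique dual $q$-series, obtained by decomposing its Mordell--Borel integral. Uniqueness has since been proved for a few low orders. We show that for every index exactly one decomposition has least polar part, and that its coefficients are rational with bounded denominators. We then determine how fast any dual must grow. The minimal effective central charge is at least $2$ exactly when the index has the form $3n^2-s^2$, and we compute it in every such case. It is at most $1$ exactly when a weight one theta series of Hecke vanishes, and we derive explicit Pell criteria from this. For the orientation-reversed Brieskorn sphere $\Sigma(2,3,p)$, with $p\equiv 11\pmod{12}$ prime, the minimum is $2+3/p$.
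\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Summary}

We begin with an example. Up to a power of $q$, the BPS series of the Brieskorn sphere $\Sigma(2,3,7)$ is the false theta function on the left below. Reversing the orientation replaces it by the mock theta function on the right:
\[
q^{\frac1{168}}(1-q-q^5+q^{10}-\cdots)
\quad\longleftrightarrow\quad
q^{-\frac1{168}}(1+q+q^3+q^4+\cdots).
\]
The pole on the right is very mild, so the coefficients grow slowly. Their effective central charge is $24/168=1/7$.

Costin, Dunne, Gruen and Gukov \cite{CDGG} proposed to obtain such duals by splitting a Mordell--Borel integral into a $q$-series and its modular transform. They conjectured that every false theta function has a unique dual, and proved uniqueness for the mock theta functions of order $3$. In general the splitting has infinitely many solutions, so the conjecture needs a normalization.

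\begin{quest}
Is there one rule that selects a dual for every index? How small can the effective central charge of a dual be?
\end{quest}

\subsection{What is known}

Adams, Costin, Dunne, Gukov and \"Oner computed duals numerically for odd $p\le19$ and for $\Sigma(2,3,p)$ with $p\le35$ \cite{A1}. They derived growth rates from the leading terms so obtained \cite{A2}. Costin, Dunne and Saraeb \cite{CDS1,CDS2} proved uniqueness, under a minimal-growth normalization, for individual prime orders up to $13$.

Jagadale \cite{J} proved that duals are mock modular forms with a prescribed shadow. The forms of Li and Schwagenscheidt \cite{LS} therefore provide duals for every index, with $c_{\rm eff}\le3$. Jagadale also constructed duals with $c_{\rm eff}\le1$ under a Pell-equation condition, and discussed possible selection rules. The finitely many cases with the smallest conceivable pole were classified by Cheng and Duncan \cite{CD}, following Dabholkar, Murthy and Zagier \cite{DMZ}.

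To our knowledge, these works contain no uniqueness theorem for all indices and no necessary condition for $c_{\rm eff}\le1$. Nor do they find the minimal growth along an infinite family of Brieskorn spheres. We supply all three.

\subsection{Duals and their growth}

Fix an integer $m\ge2$. Write $q=e^{2\pi i\tau}=e^{-t}$, $v=\operatorname{Im}\tau$ and $\chi=\left(\frac{12}{\cdot}\right)$. We identify $\C^{m-1}$ with the odd functions on $\Z/2m$. Its standard basis vector $\psi^{(a)}$ equals $\pm1$ at $\pm a$ and vanishes elsewhere. For $1\le a,b<m$ put
\begin{gather*}
\widetilde\Psi^{(a)}_m=\sum_{n\equiv a\,(2m)}\sgn(n)\,q^{\frac{n^2}{4m}},\qquad
\theta_a=\sum_{n\equiv a\,(2m)}n\,q^{\frac{n^2}{4m}},\qquad
S_{ab}=\sqrt{\tfrac2m}\,\sin\tfrac{\pi ab}{m},\\
I_a(t)=\sqrt{\frac{4m}{\pi t}}\int_0^\infty e^{-mw^2/t}\,\frac{\sinh((m-a)w)}{\sinh(mw)}\,dw,\qquad
T=\operatorname{diag}\big(e^{2\pi i a^2/4m}\big).
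\end{gather*}
The vector $\theta$ satisfies $\theta(\tau+1)=T\theta(\tau)$ and $\theta(-1/\tau)=(-i\tau)^{3/2}S\theta(\tau)$.

A \emph{sector} is a nonzero subspace $V\subset\C^{m-1}$ that is defined over $\Q$ and stable under $S$ and $T$. Let $P_V$ be the orthogonal projection onto $V$. Let $V_D$ consist of the elements of $V$ supported on the $a$ with $a^2\equiv D\pmod{4m}$.

\begin{defn}
A \emph{dual} in the sector $V$ is a series $H=\sum_{D\le D_0}h(D)\,q^{-D/4m}$ with $h(D)\in V_D$, convergent on the upper half-plane, such that
\begin{equation}\label{eq:dec}
P_V I(t)=H(\tau)+\sqrt{2\pi/t}\;S\,H(-1/\tau).
\end{equation}
Put $c(H)=24\max\{D/4m: h(D)\ne0\}$, and let $c(V)$ be the minimum of $c(H)$ over all duals in $V$.
\end{defn}

Equation \eqref{eq:dec} is the decomposition of \cite{CDGG,A1,J}. For $\psi\in V$, the series $\psi\cdot H$ is dual to $\psi\cdot\widetilde\Psi_m$. The number $c(H)$ is the effective central charge of the fastest-growing component: its coefficients grow like $\exp\sqrt{2\pi^2c(H)n/3}$ \cite{GJ,A2}.

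Three families of sectors occur in the literature. Suppose $\ell\in\{2,3\}$ divides $m$ exactly once. Let $w_\ell$ be multiplication by the residue that is $-1$ modulo the $\ell$-part of $2m$ and $1$ modulo the rest.
\begin{itemize}
\item $A_m=\C^{m-1}$ contains all the false theta functions of index $m$.
\item $B_p$, for odd $p\ge3$, has $m=2p$ and consists of the functions that are even under $w_2$. It contains the series $\widetilde\Psi_p^{(a)}(q^{1/2})$. This is the orbit used in \cite{CDGG,A1}, whose nome is $q^{1/2}$.
\item $C_p$, for $p\ge5$ prime to $6$, has $m=6p$ and consists of the functions that are odd under $w_2$ and $w_3$. These are the functions $\chi(n)f(n)$ with $f$ odd modulo $p$. This is the sector of $\Sigma(2,3,p)$.
\end{itemize}

\subsection{Main results}

Compare two duals by the norms $\|h(D)\|$ at the largest $D>0$ where these norms differ. A dual is \emph{least polar} if no other dual is smaller in this comparison.

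\begin{thm}\label{thm:A}
Every sector $V$ has exactly one least polar dual $\Psi_V^\vee$. Its coefficients are rational with bounded denominators. Moreover $c(\Psi^\vee_V)=c(V)\le3$ and $\Psi^\vee_V=P_V\Psi^\vee_{A_m}$.
\end{thm}

This proves the conjecture of \cite{CDGG} for all indices, under one normalization. The proof is short once the right facts about modular forms are in place. The main work lies in the next two theorems, whose lower bounds apply to \emph{every} dual.

\begin{thm}\label{thm:B}
Let $r$ be the squarefree part of $3m$.
\begin{enumerate}
\item If $m$ is not of the form $3n^2-s^2$ with $n,s\in\Z$, then $c(V)<2$ for every sector.
\item If $m=3n^2-s^2$, then
\[
c(A_m)=\begin{cases}2&\text{if $r$ is a sum of two squares,}\\ 2+6/r&\text{otherwise.}\end{cases}
\]
\item We always have $c(B_p)<2$. If $p=3n^2-s^2$, then $c(C_p)=2+3/p_0$, where $p_0$ is the squarefree part of $p$. Otherwise $c(C_p)<2$.
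\end{enumerate}
\end{thm}

In Section~\ref{sec:one} we attach to each sector an explicit weight one theta series $\Theta_V$. For a vector-valued series, $\ord$ denotes the smallest exponent of $q$ in any component.

\begin{thm}\label{thm:C}
\leavevmode
\begin{enumerate}
\item $c(V)\le1$ if and only if $\Theta_V=0$. Otherwise $c(V)\ge1+24\ord\Theta_V$.
\item Let $p\ge5$ be prime to $6$. Put $\nu=6$ for $V=A_p$ and $\nu=12$ for $V=B_p$. Let $(x,y)$ be the least positive solution of $x^2-\nu py^2=1$. Then $c(V)<1$ if $x\equiv-\chi(x)\pmod p$, and $c(V)>1$ otherwise.
\item Let $p\ge5$ be prime. Then $c(C_p)<1$ if $p\equiv1,7,13\pmod{24}$, or if $p\equiv5\pmod{24}$ and $x^2-py^2=4$ has a solution in odd integers. In all other cases $c(C_p)>1$.
\end{enumerate}
\end{thm}

For $A_p$, Pell conditions that suffice for $c\le1$ are due to Jagadale \cite{J}. What is new there is the necessity. Table~\ref{tab} collects the results for primes.

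\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
$p \bmod 24$ & $c(A_p)$ & $c(C_p)$\\ \hline\hline
$7,\ 13$ & $<1$ & $<1$\\ \hline
$1$ & $<1$ or in $(1,2)$, by Theorem \ref{thm:C}(2) & $<1$\\ \hline
$5$ & in $(1,2)$ & $<1$ or in $(1,2)$, by Theorem \ref{thm:C}(3)\\ \hline
$17,\ 19$ & in $(1,2)$ & in $(1,2)$\\ \hline
$11,\ 23$ & $2+2/p$ & $2+3/p$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{The minimal effective central charge for primes $p\ge5$.}\label{tab}
\end{table}

In the last row we also find the leading coefficient. We show as well that minimal growth alone cannot select the dual.

\begin{cor}\label{cor:D}
Let $p\equiv11\pmod{12}$ be prime.
\begin{enumerate}
\item Let $H$ be a dual of minimal growth in $V=A_p$ or $C_p$, with most polar coefficient $h(D)$. Then $V_D$ is spanned by a vector $\psi$ with entries in $\{0,\pm1\}$, and $\psi\cdot h(D)=\pm\frac16$.
\item The duals of minimal growth in $A_p$ form an affine space of dimension at least $p/24-o(p)$.
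\end{enumerate}
\end{cor}

The method is as follows. Slow growth is obstructed by cusp forms of weight $3/2$ that vanish to high order (Section~\ref{sec:least}). Such forms are divisible by $\eta$ or by $\eta^2$. After the division, each obstruction becomes a pairing with one of Hecke's theta series for a real quadratic field (Section~\ref{sec:bridge}). Sections~\ref{sec:two} and~\ref{sec:one} decide exactly when these pairings vanish.

\section{The least polar dual}\label{sec:least}

\subsection{Input from modular forms}

Let $\cS_V$ be the space of $V$-valued cusp forms of weight $3/2$ that transform like $\theta$. Petersson products $\langle\cdot,\cdot\rangle$ are linear in the first argument and summed over components. On a congruence subgroup they are divided by its index in $PSL_2(\Z)$. We use four known facts.

\smallskip\noindent{\bf (F1) Existence.}
There is a weight $1/2$ mock modular form $H^0$ with shadow $m^{-1/2}\theta$ and coefficients in $\frac1{96}\Z$ \cite[Theorem 1.1]{LS}. It is a dual in $A_m$ \cite[Theorem 1]{J}. Hence the duals in $V$ are the series $P_VH^0+f$, where $f$ solves the homogeneous form of \eqref{eq:dec}. These $f$ are the $V$-valued weakly holomorphic forms of weight $1/2$ for the dual Weil representation. They are spanned by forms with integer coefficients \cite{McG}.

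\smallskip\noindent{\bf (F2) Duality.}
For every dual $H$ in $V$ and every $g=\sum_{D>0}b(D)q^{D/4m}\in\cS_V$,
\begin{equation}\label{eq:pair}
\sum_{D>0}b(D)\cdot h(D)=m^{-1/2}\langle g,\theta\rangle
\end{equation}
\cite[Proposition 3.5]{BF}. Conversely, a finite family $h(D)\in V_D$, $D>0$, that satisfies \eqref{eq:pair} for all $g\in\cS_V$ is the polar part of a dual. This follows from Serre duality \cite[Theorem 3.1]{B99}, applied to its difference with the polar part of $P_VH^0$.

\smallskip\noindent{\bf (F3) Rigidity.}
A homogeneous solution without polar terms is zero. This is Skoruppa's theorem that there are no nonzero holomorphic Jacobi forms of weight one for $SL_2(\Z)$ \cite{Sk85}.

\smallskip\noindent{\bf (F4) Weight $1/2$.}
For squarefree $\rho\ge1$, let $\cT_\rho$ be the span of the series
\[
\vartheta_{M,b}=\sum_{s\equiv b\,(2M)}q^{s^2/4M},\qquad M=\rho k^2,\quad k\ge1.
\]
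It contains every series $\sum_s f(s)q^{s^2/4\rho k^2}$ with $f$ periodic, and it is stable under the metaplectic group. The holomorphic forms of weight $1/2$ on congruence subgroups make up $\bigoplus_\rho\cT_\rho$ \cite{SS}. The sum is direct because different $\cT_\rho$ share no positive exponent.

For fixed $M$, the span of the $\vartheta_{M,b}$ is a direct sum of pairwise non-isomorphic irreducible modules \cite[Satz 1.8]{Sk85}; see also \cite{Sk08}. These are the Atkin--Lehner eigenspaces in the new parts of index $M/d^2$, for $d^2\mid M$. Each contains a series with a nonzero coefficient at $q^{d^2/4M}$. Consequently \emph{every nonzero stable subspace of $\cT_\rho$ contains a series with a nonzero coefficient at some exponent in $(0,\frac1{4\rho}]$.}

\subsection{Growth and cusp forms}

Cusp forms serve as obstructions already in \cite{DMZ,CD}. We need the following exact statement.

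\begin{prop}\label{prop:growth}
We have $c(V)=24\max\{\ord g: g\in\cS_V,\ \langle g,\theta\rangle\ne0\}\le3$.
\end{prop}

\begin{proof}
The $\theta_a$ are linearly independent, so $P_V\theta\neq0$ and the set is not empty. The dot product is nondegenerate on the rational space $V_D$. By (F2), a dual with $h(D)=0$ for $D>D_0$ therefore exists exactly when the functional $g\mapsto\langle g,\theta\rangle$ depends only on the $b(D)$ with $D\le D_0$. This says that it vanishes on all $g$ with $\ord g>D_0/4m$.

If $\ord g>1/8$, then $g/\eta^3$ is a cusp form of weight zero, so $g=0$.
\end{proof}

\subsection{Uniqueness proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose $D_0$ beyond the pole of $P_VH^0$. Consider the affine space of duals with $h(D)=0$ for $D>D_0$. Every other dual is more polar than all its members. By (F3) it has finite dimension. By (F1) it is a translate, by $P_VH^0$, of the span of finitely many series with integer coefficients.

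Treat $D=D_0,D_0-1,\dots,1$ in turn. The map $H\mapsto h(D)$ sends the current affine space onto a rational affine subspace of $V_D$. That subspace has a unique point of least norm, and this point is rational. Replace the current space by the fibre over this point.

The final space consists exactly of the least polar duals. Its members have the same polar part, so by (F3) it is a single point. That point is rational, and so its denominators are bounded. It minimizes $c(H)$ by construction.

Finally, a dual in $A_m$ is the sum of a dual in $V$ and a dual in $V^\perp$, and the squared norms add. Lexicographic order is compatible with addition. So the sum of the two least polar duals is least polar.
\end{proof}

\noindent{\bf Comment:} The classical mock theta vectors of orders $3,10,5,7$ lie in $B_3,B_5,C_5,C_7$. They have a single polar term, with $D=1$ \cite{CD}. In these sectors $V_1$ is a line, and \eqref{eq:pair} with $g=P_V\theta$ fixes that term. So the rule of Theorem~\ref{thm:A} returns the classical functions.

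We record one more elementary fact. It applies in particular to the span of the values of a vector-valued form.

\begin{lem}\label{lem:supp}
Let $\ell\in\{2,3\}$ divide $m$ exactly once. If all functions in an $S$-stable subspace of $\C^{m-1}$ vanish on the multiples of $\ell$, then they are odd under $w_\ell$.
\end{lem}

\begin{proof}
The matrix $S$ is a multiple of the finite Fourier transform. Since $S\psi$ vanishes on the multiples of $\ell$, we get $\sum_{j\bmod\ell}\psi(n+2mj/\ell)=0$. For $\ell\nmid n$ the arguments are $n$, $w_\ell n$ and, when $\ell=3$, a multiple of $3$.
\end{proof}

\section{A bridge to weight one}\label{sec:bridge}

Li and Schwagenscheidt \cite{LS} turn Petersson products with $\theta$ into theta lifts by inserting powers of $\eta$. Hecke's weight one forms \cite{H} are known to be integrals of Siegel theta functions along closed geodesics; see \cite{CL}. We combine these two ideas.

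Fix $M\ge1$. For $\lambda=(n,s)\in\Z^2$ put
\[
X=\frac{n}{\sqrt{4m}},\qquad Y=\frac{s}{\sqrt{4M}},\qquad Q(\lambda)=X^2-Y^2.
\]
Define the boost by $z\in\mathbb R$ through $X_z\pm Y_z=e^{\pm z}(X\pm Y)$. Let $\phi$ be a function on $\Z/2m\times\Z/2M$ with $\phi(-\lambda)=-\phi(\lambda)$, and set
\[
Z_\phi(\tau,z)=v^{1/2}\sum_\lambda\phi(\lambda)\,X_z\,e^{2\pi i(X_z^2\tau-Y_z^2\bar\tau)} .
\]
Define $W_\phi$ in the same way, with the factor $X_z$ replaced by $Y_z$. By \cite[Theorem 4.1]{B98}, $Z_\phi$ and $W_\phi$ have weights $(1,0)$ and $(0,1)$ in $(\tau,\bar\tau)$. An element of $SL_2(\Z)$ acts on both by applying the Weil representation to $\phi$. This action is independent of $z$ and is trivial on a congruence subgroup.

If $mM$ is not a square, some boost $L>0$ preserves $\Z^2$ and $\phi$. Let $\Gamma$ be the group it generates, and put
\begin{equation}\label{eq:hecke}
\Theta_\phi=\frac1L\sum_{\substack{\lambda\in\Gamma\backslash\Z^2\\ X>|Y|}}\phi(\lambda)\,q^{Q(\lambda)} .
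\end{equation}
This does not depend on the choice of $L$. If $mM$ is a square, put $\Theta_\phi=0$.

\begin{lem}\label{lem:proj}
The series $\Theta_\phi$ is a cusp form of weight one. For every weight one cusp form $F$ on a congruence subgroup,
\[
\langle F,Z_\phi(\cdot,0)\rangle=\langle F,\Theta_\phi\rangle .
\]
\end{lem}

\begin{proof}
We have $\partial_zX_z=Y_z$ and $\partial_zY_z=X_z$. Termwise differentiation gives
\[
\partial_zZ_\phi=v^{1/2}\sum_\lambda\phi(\lambda)\,Y_z(1-8\pi vX_z^2)\,e^{2\pi i(X_z^2\tau-Y_z^2\bar\tau)}=4iv\,\partial_\tau W_\phi .
\]
So the integrand of $\partial_z\langle F,Z_\phi\rangle$ is a constant multiple of $d(F\overline{W_\phi}\,d\tau)$. The form $F\overline{W_\phi}\,d\tau$ is invariant and decays exponentially at the cusps. By Stokes' theorem, $\langle F,Z_\phi(\cdot,z)\rangle$ is independent of $z$.

Suppose first that $mM$ is not a square. The exponential in $Z_\phi$ equals $q^{Q(\lambda)}e^{-4\pi vY_z^2}$. Unfolding gives
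\[
\frac1L\int_0^LZ_\phi\,dz=\frac1L\sum_{0\ne\lambda\in\Gamma\backslash\Z^2}\phi(\lambda)\,q^{Q(\lambda)}\;v^{1/2}\int_{-\infty}^\infty e^{-4\pi vY_z^2}\,\partial_zY_z\,dz .
\]
If $Q(\lambda)<0$, then $Y_z$ has the same infinite limit at both ends, and the integral is zero. If $Q(\lambda)>0$, the integral is $\sgn(X)/2v^{1/2}$. The vectors $\lambda$ and $-\lambda$ contribute equally, so the average is $\Theta_\phi$. The same holds for every Weil transform of $\phi$. Hence $\Theta_\phi$ is cuspidal, and the identity follows.

Now suppose that $mM$ is a square. Then $X+Y$ and $X-Y$ lie in discrete subgroups of $\mathbb R$. Let $z\to\infty$ with $v\ge\sqrt3/2$. The terms with $X+Y\ne0$ contribute $O(v^{1/2}e^{-z})$, by the Gaussian decay in $e^z(X+Y)$. The remaining terms are
\[
v^{1/2}\sum_{k\in\Z}\phi(k\lambda_0)f(k\delta),\qquad f(x)=xe^{-4\pi vx^2},\qquad\delta=X(\lambda_0)e^{-z},
\]
for a primitive isotropic vector $\lambda_0$. The sequence $\phi(k\lambda_0)$ is periodic and odd, so it is the second difference of a periodic sequence. Summing by parts twice bounds the sum over $k$ by $O(|\delta|\int|f''|)$, and $\int|f''|$ is independent of $v$. Thus $Z_\phi=O(v^{1/2}e^{-z})$, and the same holds at every cusp. The constant $\langle F,Z_\phi\rangle$ is therefore zero.
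\end{proof}

So $\Theta_\phi$ is the orthogonal projection of $Z_\phi(\cdot,0)$ onto cusp forms. In particular it inherits the transformation law of $Z_\phi(\cdot,0)$. Associate to $\phi$ the vector $\vartheta$ with entries
\begin{equation}\label{eq:vt}
\vartheta_a=\sum_{s\in\Z}\overline{\phi(a,s)}\,q^{s^2/4M},\qquad1\le a<m.
\end{equation}
Every vector with entries in a single $\cT_\rho$ arises in this way. Since $Z_\phi(\tau,0)=(v/m)^{1/2}\,\theta\cdot\overline\vartheta$, the lemma becomes
\begin{equation}\label{eq:bridge}
m^{-1/2}\langle F\vartheta,\theta\rangle=\langle F,\Theta_\phi\rangle .
\end{equation}

\section{The threshold $c=2$}\label{sec:two}

Let $\cO=\Z[\sqrt3]$, with conjugation $\mu\mapsto\mu'$. It is a principal ideal domain, and $\varepsilon=2+\sqrt3$ generates its totally positive units. Every norm prime to $6$ is $\equiv1\pmod{12}$. Put
\[
\xi(x+y\sqrt3)=\left(\tfrac x3\right)(-1)^y\quad\text{for $x+y$ odd},
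\]
and $\xi=0$ otherwise. This is a primitive real character modulo $2\sqrt3$, with $\xi(-1)=-1$, $\xi(\varepsilon)=1$ and $\xi(\mu')=\xi(\mu)$. Hecke's identity \cite{H}, recalled in \cite{LS}, is
\begin{equation}\label{eq:eta2}
\eta^2=\sum_{\mu\gg0\ \mathrm{mod}\ \varepsilon^{\Z}}\xi(\mu)\,q^{\Nm\mu/12}.
\end{equation}
In particular, the coefficient of $q^{\ell/12}$ is $\pm2$ for every prime $\ell\equiv1\pmod{12}$.

\subsection{Upper bounds}

\begin{prop}\label{prop:up}
Let $g\in\cS_V$ satisfy $\ord g\ge\frac1{12}$ and $\langle g,\theta\rangle\ne0$. Then:
\begin{enumerate}
\item[(a)] $\cS_V$ contains a nonzero form $\eta^2\vartheta$ with all entries of $\vartheta$ in $\cT_r$;
\item[(b)] $m=3n^2-s^2$ for some integers $n,s$;
\item[(c)] $\ord g\le\frac1{12}+\frac1{4r}$;
\item[(d)] if $r$ is a sum of two squares, then $\ord g=\frac1{12}$.
\end{enumerate}
\end{prop}

\begin{proof}
The quotient $g/\eta^2$ is holomorphic of weight $1/2$. Split it according to (F4). The summands are stable and the sum is direct, so each piece times $\eta^2$ lies in $\cS_V$. Choose a piece $\vartheta$, with entries in $\cT_\rho$, such that $\langle\eta^2\vartheta,\theta\rangle\ne0$. Write it in the form \eqref{eq:vt}.

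Then $Z_\phi(\cdot,0)$ transforms like $\eta^2$, and hence so does $\Theta_\phi$. Their quotient $\Theta_\phi/\eta^2$ is a modular function without poles, so it is constant. By \eqref{eq:bridge} the constant is not zero. In particular $mM$ is not a square.

It follows that $Q$ takes the value $1/12$, and the value $\ell/12$ for every prime $\ell\equiv1\pmod{12}$. Now $Q$ is a multiple of the norm form of $\Q(\sqrt{mM})$. So each such $\ell$ is a norm from this field, and is not inert in it. By Dirichlet's theorem the quadratic character of the field is defined modulo $12$. The field is real, so it is $\Q(\sqrt3)$. Thus $\rho=r$, which proves (a).

The equation $Q(n,s)=1/12$ reads $3n^2-m=3ms^2/M$. The right side is a rational square and the left side is an integer. This proves (b).

By (F4), some entry of $\vartheta$ has a nonzero coefficient at an exponent in $(0,\frac1{4r}]$. The other pieces of $g/\eta^2$ have no term with that exponent. This proves (c).

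For (d), write $2r=\alpha^2+\beta^2$ and suppose that $\ord g>\frac1{12}$. In
\[
\eta^2=\tfrac14\sum_{j,k\in\Z}\chi(jk)\,q^{(j^2+k^2)/24},
\]
use the variables $\alpha j+\beta k$ and $\beta j-\alpha k$. Their squares add up to $2r(j^2+k^2)$. This writes $\eta^2$ as a finite sum $\sum_ie_if_i$, where $e_i$ and $f_i$ are series $\sum_s f(s)q^{s^2/48r}$ with $f$ periodic.

Each $F=f_ig_a/\eta^2$ is a cusp form of weight one. The series $e_i$ corresponds to some $M=12rk^2$, and then $mM$ is a square. So \eqref{eq:bridge} gives $\langle Fe_i,\theta_a\rangle=0$. Summing over $i$ and $a$ gives $\langle g,\theta\rangle=0$, a contradiction.
\end{proof}

\subsection{Lower bounds}

Suppose $m=3n^2-s^2$, so that $-m$ is the norm of an element of $\cO$. If $\ell^2\mid m$, this element has a divisor of norm $\ell^2$: either $\ell$ itself or the square of a prime element. Write $m=d^2m_0$ with $m_0$ squarefree. Removing such divisors gives $\varpi_0\in\cO$ with $\Nm\varpi_0=-m_0$ and $\varpi_0>0$. Put $\varpi=d\varpi_0$.

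Take $M=3m$ and identify $(n,s)$ with $\lambda=s+n\sqrt3$. Then $Q(\lambda)=-\Nm\lambda/12m$, and the cone $X>|Y|$ is $\lambda>0>\lambda'$. Define
\[
\phi_\varpi(\lambda)=\xi(\lambda/\varpi)\ \text{ if }\lambda\in\varpi\cO,\qquad\phi_\varpi(\lambda)=0\ \text{ otherwise}.
\]
This function is odd and periodic modulo $2m\sqrt3\,\cO$, as Section~\ref{sec:bridge} requires.

\begin{lem}\label{lem:low}
Let $\vartheta$ be the vector attached to $\phi_\varpi$ by \eqref{eq:vt}. Then $g=\eta^2\vartheta$ lies in $\cS_{A_m}$, the exponents of $\vartheta$ lie in $\frac1{4r}\Z$, and
\[
m^{-1/2}\langle g,\theta\rangle=\kappa:=\langle\eta^2,\eta^2\rangle/\log\varepsilon>0 .
\]
\end{lem}

\begin{proof}
The generators of $SL_2(\Z)$ act on periodic functions by multiplication by $e^{2\pi iQ}$ and by the Fourier transform. Both operations commute with isometries of rational quadratic spaces.

For the form $\Nm\mu/12$, the function $\xi$ is an eigenvector of the first operation, with eigenvalue $e^{2\pi i/12}$. It is an eigenvector of the second because it is a primitive real character that is invariant under conjugation. A character of $SL_2(\Z)$ is determined by its value on $\tau\mapsto\tau+1$. So $\xi$ transforms by the character of $\eta^2$. The map $\mu\mapsto\varpi\mu$ is an isometry onto $Q$, so $\phi_\varpi$ does too.

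Hence $v^{1/2}\theta\cdot\overline\vartheta$ transforms like $\eta^2$. The $\theta_a$ are holomorphic and linearly independent, while $\overline\vartheta$ is antiholomorphic. It follows that $\eta^2\vartheta$ transforms like $\theta$.

The isometry maps the totally positive elements onto the cone, and multiplication by $\varepsilon$ is the boost by $\log\varepsilon$. Thus \eqref{eq:eta2} gives $\Theta_{\phi_\varpi}=\eta^2/\log\varepsilon$. Now apply \eqref{eq:bridge}.

Finally, on the support of $\phi_\varpi$ we have $d\mid s$, and $3d\mid s$ if $3\mid m_0$. In both cases $s^2/12m\in\frac1{4r}\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (1) follows from Propositions \ref{prop:growth} and \ref{prop:up}(b).

For (2), Lemma~\ref{lem:low} gives $c(A_m)\ge2$, and Proposition~\ref{prop:up} gives the stated upper bounds. It remains to treat the case where $r$ has a prime factor $\ell\equiv3\pmod4$. It suffices to make the constant term of $\vartheta$ vanish while keeping the pairing nonzero, since then $\ord g\ge\frac1{12}+\frac1{4r}$. The constant terms are the values of $\phi$ at $\lambda=n\sqrt3$.

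If $\ell=3$, then $\varpi_0$ is prime to $\sqrt3$. If $\varpi$ divides $\lambda=n\sqrt3$, then $d\mid n$ and $\sqrt3$ divides $\lambda/\varpi$. So $\phi_\varpi(\lambda)=0$.

If $\ell>3$, then $\ell\mid m_0$. Write $\varpi_0=\gamma\delta$ with $\Nm\gamma=\pm\ell$. Since $\Nm\gamma\equiv1\pmod{12}$, the sign is minus. Then $\widetilde\varpi=-d\gamma'\delta$ is another admissible choice of $\varpi$. An element $\lambda=n\sqrt3$ is divisible by $\varpi$ if and only if $d\ell\mid n$ and $\delta\mid\lambda/d$. The same condition describes divisibility by $\widetilde\varpi$. When it holds, we have
\[
\gamma\cdot(\lambda/\varpi)=-\gamma'\cdot(\lambda/\widetilde\varpi),
\]
and so $\phi_\varpi(\lambda)=-\phi_{\widetilde\varpi}(\lambda)$. Thus $\phi_\varpi+\phi_{\widetilde\varpi}$ gives no constant term, and its pairing is $2\kappa\ne0$.

For (3), let $\eta^2\vartheta\in\cS_{A_m}$ with the entries of $\vartheta$ in $\cT_r$. The exponents of $\vartheta_a$ have the form $s^2/12m$ with $s\in\Q$. They are congruent to $a^2/4m-1/12$ modulo $1$. Therefore $s\in\Z$ and
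\begin{equation}\label{eq:cong}
s^2\equiv3a^2-m\pmod{12m}.
\end{equation}
If $m\equiv2\pmod4$, reduction modulo $4$ shows that $a$ is odd. By Lemma~\ref{lem:supp}, $\vartheta$ is then odd under $w_2$. So it cannot be nonzero and $B_p$-valued, and Proposition~\ref{prop:up}(a) gives $c(B_p)<2$.

If $m=6p$ with $p$ prime to $6$, reduction modulo $9$ also shows that $3\nmid a$. So $\vartheta$ is $C_p$-valued, and the forms constructed for (2) lie in $\cS_{C_p}$. The primes $2$ and $3$ ramify in $\cO$, and $\Nm(3+\sqrt3)=6$. Hence $-6p$ is a norm from $\cO$ exactly when $-p$ is. In that case $p\equiv11\pmod{12}$, so $r=2p_0$ is not a sum of two squares. This gives $c(C_p)=2+6/r=2+3/p_0$.
\end{proof}

\subsection{The leading coefficient and non-uniqueness}

\begin{proof}[Proof of Corollary \ref{cor:D}]
We first evaluate $\kappa$. For $m=2$ and $\varpi=1+\sqrt3$ we have $\phi_\varpi(1,\pm1)=1$, so $g=2q^{1/8}+\cdots$. The series $\frac1{12}q^{-1/8}(1-45q-231q^2-\cdots)$ has shadow $\eta^3/\sqrt2$ \cite{DMZ,LS}, so it is a dual. By \eqref{eq:pair}, $\kappa=\frac16$.

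The prime $p$ splits in $\cO$, and its prime factors have norm $-p$. Take $(m,s_0)=(p,1)$ or $(6p,3)$. The congruence \eqref{eq:cong} has no solution with $s=0$. So the form $g$ of Lemma~\ref{lem:low} starts at the exponent
\[
\frac D{4m}=\frac1{12}+\frac{s_0^2}{12m}=\frac{c(V)}{24},\qquad\text{with}\quad b_a(D)=\phi_\varpi(a,s_0)+\phi_\varpi(a,-s_0).
\]
Suppose $a^2\equiv D\pmod{4m}$. Then exactly one of $\pm s_0+a\sqrt3$ is divisible by $\varpi$, and the quotient has norm $\equiv1\pmod{12}$. So $b_a(D)=\pm1$. Since $p$ is prime, $V_D$ is a line, and we may take $\psi=b(D)$. For a dual of minimal growth, \eqref{eq:pair} reduces to $b(D)\cdot h(D)=\kappa$. This proves (1).

For (2), the permitted polar terms correspond to the $D\le(p+1)/3$ with $D\equiv0,1\pmod4$ and $(D/p)=1$. By the P\'olya--Vinogradov inequality there are $p/12+o(p)$ of them. By (F2) they are subject to at most $\dim\cS_{A_p}$ linear conditions.

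The space $\cS_{A_p}$ corresponds to skew-holomorphic Jacobi cusp forms of weight $2$ and index $p$. Up to $O(1)$, its dimension is that of a Fricke eigenspace of weight $2$ cusp forms on $\Gamma_0(p)$ \cite{SZ,Sk90}. This is $p/24+o(p)$.
\end{proof}

\section{The threshold $c=1$}\label{sec:one}

Take $M=6$, so that $Q=n^2/4m-s^2/24$. Let $\Theta_a$ be the series \eqref{eq:hecke} for $\phi(n,s)=\frac12\psi^{(a)}(n)\chi(s)$. Put $\Theta_V=P_V(\Theta_a)_a$. Thus $\Theta_V=0$ exactly when $\Theta_\phi=0$ for all $\phi=\psi(n)\chi(s)$ with $\psi\in V$.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Recall that $\eta=\frac12\sum_s\chi(s)q^{s^2/24}$. So $\Theta_V$ is the cuspidal projection of $(v/m)^{1/2}\,\overline\eta\,P_V\theta$, and $\eta\Theta_V\in\cS_V$.

Any $g\in\cS_V$ with $\ord g>\frac1{24}$ equals $\eta F$, where $F$ is a $V$-valued cusp form of weight one. Applying \eqref{eq:bridge} to each component gives
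\[
m^{-1/2}\langle g,\theta\rangle=\langle F,\Theta_V\rangle .
\]
If $\Theta_V=0$, all these pairings vanish. If $\Theta_V\ne0$, the choice $F=\Theta_V$ gives a positive pairing. Proposition~\ref{prop:growth} now proves both claims.
\end{proof}

The criterion is a finite test for every sector, because a nonzero form of weight one has order at most $1/12$. We now make it explicit. We repeatedly use that $\Theta_\phi$ is unchanged when $\phi$ is composed with a boost that preserves a lattice containing its support.

\subsection{Individual false theta functions}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Since $3\nmid m$, the value $c(V)=6D/m$ cannot equal $1$. So it suffices to decide when $\Theta_V=0$.

For $V=B_p$, Lemma~\ref{lem:supp} shows that $\Theta_V=0$ as soon as its components with even $a$ vanish. For these we rename the first variable $2n$. In both cases we must then consider
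\[
\phi(n,s)=f(n)\chi(s),\qquad24p\,Q=\nu n^2-ps^2,
\]
where $f$ is an arbitrary odd function modulo $2p$. This binary form is primitive and indefinite. Its proper automorphs are $\pm U^k$, where
\[
U(n,s)=(xn+pys,\ \nu yn+xs).
\]
Reducing the Pell equation modulo $8$ shows that $y$ is even. Put $x^*=\chi(x)x$. Then
\[
\phi(U(n,s))=f(x^*n)\chi(s),\qquad\phi\circ U^2=\phi .
\]
If $x^*\equiv-1\pmod p$, then $\phi\circ U=-\phi$ for every $f$, and so $\Theta_V=0$.

Suppose $x^*\not\equiv-1\pmod p$. A primitive indefinite form represents infinitely many positive primes. Choose a prime $\ell=\nu n^2-ps^2$ with $\ell\nmid6p$ and $n>0$. Then $s$ is prime to $6$ and $n$ is prime to $p$. Because $\ell$ is prime, its representations with positive first coordinate are exactly the $U^k(n,\pm s)$.

The coefficient of $q^{\ell/24p}$ in $\Theta_\phi$ is therefore a nonzero multiple of $f(n)+f(x^*n)$. Let $f$ equal $\pm1$ at $\pm n$ and vanish elsewhere. Since $x^*n\not\equiv-n\pmod{2p}$, this coefficient is not zero.
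\end{proof}

For example, $B_5$ has $x=31$ and satisfies the criterion. The sector $B_7$ has $x=55$ and fails it. So every dual at $p=7$, the first case beyond the classical ones in \cite{CDGG}, has $c>1$.

We can now derive the column $A_p$ of Table~\ref{tab}. Let $p$ be prime. The numbers $(x\pm1)/2$ are coprime, with product $6p(y/2)^2$. Hence $(x+1)/2=k\alpha^2$ and $(x-1)/2=k'\beta^2$, where $kk'=6p$ and $k\alpha^2-k'\beta^2=1$. Minimality of $x$ gives $k>1$, and $k=2,6p$ are impossible modulo $3$. We have $x\equiv-1\pmod{2k}$ and $x\equiv1\pmod{2k'}$. So the criterion holds exactly when $k=3$ or $k=p$. Reduction modulo $3$ and $8$ gives the necessary conditions
\[
\begin{array}{ll}
k=p:\ p\equiv1,7\ (24),\qquad & k=3:\ p\equiv1,13\ (24),\\
k=6,\,2p:\ p\equiv2\ (3), & k=3p:\ p\equiv1,3\ (8).
\end{array}
\]
These settle every class except $p\equiv1\pmod{24}$.

\subsection{Brieskorn spheres}

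Let $p\ge5$ be prime, and let $\cO_p$ be the ring of integers of $\Q(\sqrt p)$. Identify $(n,s)$ with $\lambda=n+s\sqrt p$. Then $Q=\Nm\lambda/24p$, the cone is $\lambda\gg0$, and
\[
\phi(\lambda)=\chi(ns)f(n),\qquad f\text{ odd modulo }p.
\]
Note that $\phi(\lambda')=\phi(\lambda)$.

\begin{lem}\label{lem:sign}
Let $\ell\nmid6p$ be prime. Let $u\in\Z[1/\ell][\sqrt p]$ be totally positive of norm one. Then $u=\gamma/\gamma'$ with $\gamma\in\Z[\sqrt p]$ and $N:=\Nm\gamma=2^ip^j\ell^k$, where $i,j\in\{0,1\}$. We have $i=0$ if $p\equiv1\pmod4$, and $k=0$ if $u\in\Z[\sqrt p]$. Moreover,
\begin{equation}\label{eq:res}
\left(\frac{2^i\ell^k}{p}\right)=\left(\frac{-1}{p}\right)^j .
\end{equation}
Whenever $\lambda$ and $u\lambda$ lie in $\Z[\sqrt p]$, we have $\phi(u\lambda)=\sigma\phi(\lambda)$, where
\[
\sigma=(-1)^{i+j}\ \text{ if }p\equiv1\ (3),\qquad\sigma=(-1)^{i+j}\left(\frac N3\right)\ \text{ if }p\equiv2\ (3).
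\]
\end{lem}

\begin{proof}
Let $\gamma=\alpha+\beta\sqrt p$ be the positive rational multiple of $1+u$ with coprime integer coordinates. Then $u=\gamma/\gamma'=x+y\sqrt p$ with $N>0$ and
\[
x=\frac{2\alpha^2}N-1=1+\frac{2p\beta^2}N,\qquad y=\frac{2\alpha\beta}N .
\]
A prime factor of $N$ other than $p$ does not divide $\alpha\beta$. Since $y\in\Z[1/\ell]$, such a factor is $\ell$ or $2$, and $4\nmid N$. It cannot be $\ell$ if $y\in\Z$. If $N$ is even, then $\alpha$ and $\beta$ are odd, and $4\nmid N$ forces $p\equiv3\pmod4$. Also $p^2\nmid N$. Equation \eqref{eq:res} follows from $N\equiv\alpha^2\pmod p$ if $j=0$, and from $N/p\equiv-\beta^2\pmod p$ if $j=1$.

Write $u\lambda=n_1+s_1\sqrt p$, and first let $ns$ be prime to $6$. Then
\[
n_1s_1=xy(n^2+ps^2)+(2x^2-1)ns\equiv xy(1+p)+(2x^2-1)ns\pmod{12}.
\]
The equation $x^2-py^2=1$ shows that $xy$ is even, and that $3\mid y$ if $p\equiv1\pmod3$. Hence $12\mid xy(1+p)$, and $\chi(n_1s_1)=\chi(2x^2-1)\chi(ns)$. The factor $2x^2-1$ is prime to $6$. Applying the same computation to $u^{-1}$ extends the identity to all $\lambda$. Also $n_1\equiv xn\equiv(-1)^jn\pmod p$.

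It remains to evaluate $\chi(2x^2-1)$. Modulo $4$ we have $2x^2-1\equiv-1$ exactly when $x$ is even, that is, when $i=1$. Modulo $3$ we have $2x^2-1\equiv-1$ exactly when $3\mid x$. This never happens if $p\equiv1\pmod3$. If $p\equiv2\pmod3$, then $N\equiv\alpha^2+\beta^2$, and it happens exactly when $N\equiv2\pmod3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
The value $c(C_p)=D/p$ cannot equal $1$, because functions in $C_p$ vanish on the multiples of $p$. The classes $p\equiv11,23\pmod{24}$ are covered by Theorem~\ref{thm:B}. For the other classes we decide whether $\Theta_V$ vanishes.

\smallskip\noindent\emph{Vanishing for $p\equiv1,7,13\pmod{24}$.}
Apply Lemma~\ref{lem:sign} to the least unit $u>1$ of norm one in $\Z[\sqrt p]$. Here $k=0$. Also $N\ne1$, since otherwise $u=\gamma^2$ with $\Nm\gamma=1$. If $p\equiv1\pmod{12}$, then $i=0$, so $j=1$. If $p\equiv7\pmod{24}$, then \eqref{eq:res} gives $j=0$, so $i=1$. In both cases $\sigma=-1$, and hence $\Theta_\phi=0$.

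\smallskip\noindent\emph{Vanishing for $p\equiv5\pmod{24}$ with an odd solution.}
The solution gives a unit of $\cO_p$ that has order $3$ in $\cO_p/2\cong\mathbb F_4$. Its eighth power $u$ is totally positive. It still has order $3$ modulo $2$, and $u\equiv1\pmod{3\sqrt p}$.

The function $\phi$ is supported on $2\cO_p$. For $\lambda=2\mu$, the factor $\left(\frac{-4}{ns}\right)$ depends only on $\mu$ modulo $2$. It is zero at $\mu=0$ and takes the values $0,1,-1$ on $\mathbb F_4^\times$. The other factors of $\phi$ depend only on $\mu$ modulo $3\sqrt p$. Thus $\phi(\lambda)+\phi(u\lambda)+\phi(u^2\lambda)=0$ on $2\cO_p$, and $3\Theta_\phi=0$.

\smallskip\noindent\emph{Non-vanishing in the remaining cases.}
Put $\nu=4,8,6$ for $p\equiv5,17,19\pmod{24}$ respectively. In the first case we now assume $\cO_p^\times\subset\Z[\sqrt p]$.

Choose $n_0>\sqrt p$ such that both $n_0$ and $(n_0^2-p)/\nu$ are prime to $6p$. This is possible by a choice of $n_0$ modulo $144p$. The ideal $(n_0+\sqrt p)$ is a product $\mathfrak e\mathfrak a$, where $\mathfrak e$ has norm $\nu$ and $\mathfrak a$ is prime to $6p$. The narrow ray class of $\mathfrak a$ modulo $24p$ contains a prime ideal of prime norm $\ell\nmid6p$. This gives $\lambda\gg0$ with $\Nm\lambda=\nu\ell$ and $\lambda\equiv n_0+\sqrt p$ modulo $12p\,\Z[\sqrt p]$. Choose $f$ so that $\phi(\lambda)\ne0$.

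Let $\lambda_1\gg0$ be any element of the support of $\phi$ with the same norm. We claim that $\phi(\lambda_1)=\phi(\lambda)$. We may replace $\lambda_1$ by its conjugate. Put $u=\lambda_1/\lambda$.
\begin{itemize}
\item Let $p\equiv5$. Both $\lambda/2$ and $\lambda_1/2$ are integral of norm $\ell$. After conjugation they generate the same ideal, so $u\in\cO_p^\times\subset\Z[\sqrt p]$. Then $N=p^j$ and $\sigma=(-1)^j(-1)^j=1$.
\item Let $p\equiv17$. Both halves are integral of norm $2\ell$. After conjugation they are divisible by the same prime above $2$, so $u$ is a unit away from $\ell$. Since $2$ splits, every unit of $\cO_p\otimes\Z_2$ lies in $\Z_2[\sqrt p]$. So Lemma~\ref{lem:sign} applies. From $8\ell\equiv1-p\pmod3$ we get $\ell\equiv1\pmod3$. Hence $(N/3)=(-1)^j$ and $\sigma=1$.
\item Let $p\equiv19$. Here $\cO_p=\Z[\sqrt p]$ and $2$ ramifies. After conjugation both elements are divisible by the same prime above $3$, so the lemma applies. The norm $6\ell$ is a square modulo $p$, and $(2/p)=(3/p)=-1$. Hence $(\ell/p)=1$. Now \eqref{eq:res} gives $i=j$, so $\sigma=1$.
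\end{itemize}
All nonzero terms in the coefficient of $q^{\nu\ell/24p}$ are therefore equal, and there is at least one. Hence $\Theta_V\ne0$.
\end{proof}

\noindent{\bf Comments:}
\begin{enumerate}
\item Below the threshold $2$ we have located $c(V)$ relative to $1$, but we have no closed formula for it. For a given sector, Proposition~\ref{prop:growth} reduces it to finite linear algebra.
\item The least polar dual is a mathematical normalization. We do not claim that it equals the physical $\widehat Z$ of the orientation-reversed manifold. The lower bounds do not depend on this identification, since they hold for every solution of \eqref{eq:dec}.
\item Theorem~\ref{thm:A} gives integer coefficients after multiplication by an overall constant. We have no general bound for that constant. Corollary~\ref{cor:D} shows that it cannot always be taken to be $1$.
\end{enumerate}

\end{document}
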